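\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ue}{{\underline\epsilon}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The dimension dependence of Langevin AIS]{The sharp dimension dependence of Langevin AIS for multimodal distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

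\begin{abstract}
Annealed importance sampling (AIS) with Langevin moves is known to sample multi-well Gibbs measures on~$\R^d$ in time polynomial in the inverse temperature, but with constants whose dependence on~$d$ is unknown. We determine this dependence. Suppose that each well keeps a fixed share of the mass, that the diffusion relaxes inside each well in polynomial time, and that the heat capacity is~$O(d)$. Then, at any fixed target temperature, AIS reaches accuracy~$\delta$ at cost~$\delta^{-2}\exp(O(d^{1/3}))$. The exponent~$1/3$ is sharp. We construct a double well on which every annealing schedule needs cost~$\exp(\Omega(d^{1/3}))$ to estimate the partition function, and a triple well on which every schedule needs this cost to sample with constant accuracy. Thus comparable masses and fast local mixing rule out an exponential cost, but do not give a polynomial one. We prove that the cost is polynomial if, in addition, the logarithms of the masses have total variation~$O(\log d)$. The exponent comes from a limit on how fast a free energy barrier can change with the temperature.
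\end{abstract}

\maketitle

\section{Introduction}

Section~\ref{ss:results} recalls the algorithm and poses the question, and Section~\ref{ss:informal} answers it informally. Earlier work is discussed in Section~\ref{ss:previous}, and Section~\ref{ss:plan} is a guide to the proofs.

\subsection{Main results}\label{ss:results}
For a potential~$U\colon\R^d\to[0,\infty)$ and a temperature~$\epsilon>0$, let
\[
 \pi_\epsilon=\frac{e^{-U/\epsilon}}{Z_\epsilon},\qquad Z_\epsilon=\int_{\R^d}e^{-U/\epsilon}\,dx .
\]
This measure is reversible for the Langevin diffusion
\begin{equation}\label{e:langevin}
 dX_t=-\nabla U(X_t)\,dt+\sqrt{2\epsilon}\,dB_t ,
\end{equation}
which mixes very slowly when~$U$ has several deep wells. Agarwal, Iyer, Jameson, Son and Wimmer~\cite{AIJSW} on the torus, and Son~\cite{Son} on~$\R^d$, proved that annealed importance sampling~\cite{Neal} removes this obstruction. If the wells have comparable mass at all temperatures, accuracy~$\delta$ costs~$C\epsilon^{-2}\delta^{-2}$, up to logarithms.

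The constant~$C$ comes from semiclassical estimates, and these papers do not control its size. Its size matters, because annealing is used to avoid the cost of rejection sampling, which is exponential in~$d$. One might expect~$C$ to be polynomial in~$d$ whenever no well loses its mass and the diffusion mixes quickly inside each well. We show that this is false, and we find the correct order.

\subsubsection{Langevin Annealed Importance Sampling}
A \emph{schedule} consists of temperatures~$1=\epsilon_1>\dots>\epsilon_{K+1}=\ue$ and times~$T_1,\dots,T_K\ge0$. One run of the algorithm is as follows.
\begin{enumerate}
\item Draw~$X_0$ from the Gibbs measure at temperature~$1$.
\item For~$k=1,\dots,K$, obtain~$X_k$ from~$X_{k-1}$ by running~\eqref{e:langevin} at temperature~$\epsilon_k$ for time~$T_k$.
\item Output~$X_K$ and~$\tilde w=\exp\bigl(-\sum_{k=1}^K(\epsilon_{k+1}^{-1}-\epsilon_k^{-1})U(X_k)\bigr)$.
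\end{enumerate}
We write~$W=\tilde w\,Z_{\epsilon_1}/Z_\ue$, so that~$\E[Wf(X_K)]=\ip{f,\pi_\ue}$ for bounded~$f$, where~$\ip{f,\mu}=\int f\,d\mu$. Given~$N$ independent runs, put
\[
 w^i=\frac{\tilde w^i}{\sum_j\tilde w^j},\qquad
 \mu_N=\sum_{i=1}^Nw^i\delta_{X_K^i},\qquad
 \err_N=\sup_{\norm f_\infty\le1}\norm{\ip{f,\mu_N-\pi_\ue}}_{L^2(\Prob)} .
\]
The \emph{cost} is~$N(1+\sum_kT_k)$.

\subsection{Informal statement of main result}\label{ss:informal}
The following summarizes Theorems~\ref{t:upper} and~\ref{t:lower}.

\begin{theorem}[Informal]
Consider potentials on~$\R^d$ whose energy and heat capacity are~$O(d)$, and whose wells have mass of order one and polynomial relaxation time at all temperatures between~$\ue$ and~$1$.
\begin{enumerate}
\item For every such potential, Langevin AIS achieves~$\err_N\le\delta$ at cost
\[
 \delta^{-2}\exp\bigl(Cd^{1/3}\log^{2/3}(1/\ue)\bigr).
\]
A random schedule that does not depend on the potential works with probability at least~$0.99$.
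\item There is such a potential, with three wells and~$\ue=1/2$, for which every schedule and every~$N$ of total cost at most~$\exp(cd^{1/3})$ give~$\err_N\ge c$.
\item If the logarithms of the masses of the wells have total variation~$O(\log d)$ as functions of the temperature, then cost~$\delta^{-2}d^{O(1)}$ suffices.
\end{enumerate}
\end{theorem}

Here is a heuristic explanation of the exponent. While two wells are disconnected, the weights record the changes in their masses, and this record telescopes. While they are well connected, there is nothing to record. The damage occurs when they reconnect after their masses have changed. The particles then redistribute, but each keeps a random factor in its weight, and the second moment is multiplied by a constant.

If the time per level is~$e^h$, then only free energy barriers higher than~$h$ disconnect the wells. Such a barrier needs a change in temperature of order~$\sqrt{h/d}$ to appear or disappear. There are therefore at most about~$\sqrt{d/h}$ reconnections, and the cost~$\exp(h+\sqrt{d/h})$ is smallest for~$h\approx d^{1/3}$.

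\subsection{Relation to previous work}\label{ss:previous}
The closest papers are~\cite{AIJSW,Son}, which treat the same algorithm for a fixed potential as~$\epsilon\to0$. Han, Iyer and Slep\v cev~\cite{HIS} treat sequential Monte Carlo (SMC) in that regime. They also obtain explicit constants for an idealized kernel that samples each well exactly, assuming that the logarithms of the masses have bounded variation. Our polynomial bound uses this hypothesis, for AIS and the actual diffusion. A related quantity, the persistence, appears in the work of Woodard, Schmidler and Huber on tempering~\cite{WSH}.

Polynomial dimension dependence of annealing weights is known for product targets~\cite{Neal,BCJ} and for strongly log-concave targets~\cite{ARW}. Guo, Tao and Chen~\cite{GTC} bound the cost of AIS by the Wasserstein action of the annealing path. That action is large when mass has to cross a high barrier. For multimodal targets, quantitative bounds based on local mixing are known for simulated tempering~\cite{WSH,GLR} and for SMC~\cite{MS,LSG}. Aldous and Vazirani~\cite{AV} showed that resampling can be exponentially better than independent runs on trees with many leaves. Our examples have only two or three wells. We are not aware of an earlier superpolynomial lower bound for AIS under comparable masses and local mixing, or of an earlier subexponential upper bound.

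Several of our tools are borrowed. The estimate~\eqref{e:smoothing} is used for SMC in~\cite{LSG}. The time reversal in Section~\ref{s:hysteresis} is that of Crooks~\cite{Crooks} and Neal~\cite{Neal}. The irreversibility of raising a barrier, tilting the wells and lowering the barrier again is familiar from the thermodynamics of computation~\cite{Bennett}. What is new is the bound on how often this can happen during cooling, and a potential that attains it.

\subsection{Plan of the paper}\label{ss:plan}
Section~\ref{s:main} contains the assumptions, the two theorems and three key lemmas. The lemmas are proved in Sections~\ref{s:moments}, \ref{s:barriers} and~\ref{s:hysteresis}. Section~\ref{s:proof} deduces the upper bounds and the lower bound for the double well. Section~\ref{s:triple} treats the triple well.

\section{Assumptions, main result and key lemmas}\label{s:main}

We list the assumptions in Section~\ref{ss:assumptions} and state the theorems in Section~\ref{ss:statement}. Section~\ref{ss:key} isolates the three estimates behind them.

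\subsection{Assumptions}\label{ss:assumptions}
Fix~$M\ge2$. Throughout, $C$ and~$c$ are positive constants that depend only on~$M$, the dimension~$d$ is sufficiently large in terms of~$M$, and~$d^{-M}\le\ue\le1/2$. The generator and Dirichlet form of~\eqref{e:langevin} are
\[
 \cL_\epsilon=\epsilon\Delta-\nabla U\cdot\nabla,\qquad
 \cE_\epsilon(f)=\epsilon\int|\nabla f|^2\,d\pi_\epsilon ,
\]
and its semigroup is~$P_{\epsilon,t}$.

\begin{assumption}\label{a:reg}
The potential~$U\ge0$ is smooth, $e^{-U/2}$ is integrable, and~$D^2U\ge-d^MI$.
\end{assumption}

\begin{assumption}\label{a:energy}
For~$\epsilon\in[\ue/2,2]$ we have~$\ip{U,\pi_\epsilon}\le Md\epsilon$ and~$\Var_{\pi_\epsilon}(U)\le Md\epsilon^2$.
\end{assumption}

\begin{assumption}\label{a:mass}
There is a Borel partition of~$\R^d$ into sets~$\Omega_1,\dots,\Omega_J$, called wells, such that~$\pi_\epsilon(\Omega_j)\ge1/M$ for all~$j$ and all~$\epsilon\in[\ue,1]$.
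\end{assumption}

In particular~$J\le M$. Let~$\Pi_\epsilon f$ be the function that equals, on each well, the~$\pi_\epsilon$-average of~$f$ over that well.

\begin{assumption}\label{a:local}
There is~$C_P\in[1,d^M]$ such that, for all~$\epsilon\in[\ue,1]$ and~$f\in H^1(\pi_\epsilon)$,
\[
 \norm{f-\Pi_\epsilon f}_{L^2(\pi_\epsilon)}^2\le C_P\,\cE_\epsilon(f).
\]
\end{assumption}

\begin{remark}[Role of the assumptions]
Assumption~\ref{a:energy} says that the energy and the heat capacity are extensive, as they are for a Gaussian. Assumption~\ref{a:mass} is the mass condition of~\cite{Son}, except that the wells need not be basins of attraction. Assumption~\ref{a:local} quantifies local mixing. It replaces the lower bound on the~$(J+1)$-st eigenvalue that is obtained in~\cite{Son} with an unspecified constant. Some hypothesis of this kind is needed, since in high dimension a single well can contain entropic bottlenecks~\cite{BMNW}. Nothing is assumed about the critical points or the barriers, and the algorithm does not know the wells.
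\end{remark}

\subsection{Statement of the main result}\label{ss:statement}
The upper bounds use the schedule
\begin{equation}\label{e:schedule}
 K=\lceil d\log^2(1/\ue)\rceil,\qquad \epsilon_k=\ue^{(k-1)/K},\qquad T_k=T,
\end{equation}
and the quantities
\[
 L=K^{1/3},\qquad
 \cV=\int_\ue^1\max_j\bigl|\partial_\epsilon\log\pi_\epsilon(\Omega_j)\bigr|\,d\epsilon .
\]

\begin{theorem}[Upper bounds]\label{t:upper}
Suppose that Assumptions~\ref{a:reg}--\ref{a:local} hold, and use the schedule~\eqref{e:schedule}.
\begin{enumerate}
\item If~$T\ge C_PK^2$, then~$\E W^2\le Ce^{2\cV}$.
\item There is a set~$\mathcal T\subset[L,2L]$ of Lebesgue measure at least~$0.99L$ such that~$\E W^2\le e^{CL}$ whenever~$\log T\in\mathcal T$.
\end{enumerate}
Moreover~$\err_N\le4(\E W^2/N)^{1/2}$. Hence accuracy~$\delta\in(0,1]$ is achieved at cost~$Ce^{2\cV}C_PK^3\delta^{-2}$ in the first case, and at cost~$e^{CL}\delta^{-2}$ in the second.
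\end{theorem}

For example, $\cV=0$ if the wells are exchanged by symmetries of~$U$. If~$U(x,x')=U_0(x)+U_1(x')$ and the wells are determined by~$x$, then~$\cV$ depends only on~$U_0$ and~$\ue$.

\begin{theorem}[Lower bounds]\label{t:lower}
There are absolute constants~$M$ and~$c$ with the following property. For all large~$d$ there are potentials~$U$ and~$\hat U$, with two and three wells respectively, that satisfy Assumptions~\ref{a:reg}--\ref{a:local} with~$\ue=1/2$ and~$C_P\le M$. For every schedule with~$\sum_kT_k\le\exp(cd^{1/3})$, the following hold.
\begin{enumerate}
\item For the potential~$U$,
\[
 \liminf_{N\to\infty}N\err_N^2\ge\E W^2\ge\exp(cd^{1/3}).
\]
If~$N\le\exp(cd^{1/3})$, then with probability at least~$1-\exp(-cd^{1/3})$ the estimator~$N^{-1}\sum_i\tilde w^i$ is smaller than its mean~$Z_\ue/Z_{\epsilon_1}$ by a factor of at least~$\exp(cd^{1/3})$.
\item For the potential~$\hat U$ we have~$\err_N\ge1/(4M)$ for all~$N\le\exp(cd^{1/3})$.
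\end{enumerate}
\end{theorem}

The potential~$U$ is a double well of the kind studied in~\cite{Son}. It grows quadratically, and its only critical points are two nondegenerate minima of equal depth and one nondegenerate saddle. Its wells are the basins of attraction.

\begin{remark}[Scope]
We assume an exact sample at the initial temperature in order to isolate the cost of annealing. For~$U$, the diffusion at that temperature has a spectral gap of order one, by~\eqref{e:gap} below. For~$\hat U$ it does not, and the exact sample is given to the algorithm for free. The bounds match in~$d$ for fixed~$\ue$. We do not claim that the factor~$\log^{2/3}(1/\ue)$ or the power~$K^3$ is optimal.
\end{remark}

\subsection{Key lemmas}\label{ss:key}
For a level~$k$ we abbreviate
\[
 \pi_k=\pi_{\epsilon_k},\quad \cE_k=\cE_{\epsilon_k},\quad \Pi_k=\Pi_{\epsilon_k},\quad P_k=P_{\epsilon_k,T_k},\quad r_k=\frac{\pi_{k+1}}{\pi_k},
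\]
so that~$W=\prod_{k=1}^Kr_k(X_k)$. We write~$\norm\cdot_k$ for the norm of a function in~$L^2(\pi_k)$, or of an operator on that space. The first two lemmas are stated under Assumptions~\ref{a:reg}--\ref{a:local} for the schedule~\eqref{e:schedule}, with~$T_{K+1}=T$. Define
\[
 g_1=1,\qquad g_{k+1}=P_{k+1}(r_kg_k).
\]
Since~$r_k^2\pi_k=r_k\pi_{k+1}$ and~$P_{k+1}$ is reversible, induction shows that
\[
 \E\Bigl[f(X_k)\prod_{i<k}r_i(X_i)^2\Bigr]=\int fg_k\,d\pi_k,\qquad k\le K .
\]
Taking~$k=K$ and~$f=r_K^2$ gives
\begin{equation}\label{e:second}
 \E W^2=\ip{g_{K+1},\pi_{K+1}}\le\norm{g_{K+1}}_{K+1}.
\end{equation}

The first lemma controls the growth of~$g_k$. Its second part says that changes in the masses are harmless as long as the pattern of connections between the wells stays the same. If~$\cP$ is a partition of~$\R^d$ into unions of wells, we write~$\Pi_k^\cP$ for the conditional expectation given~$\cP$ under~$\pi_k$.

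\begin{lemma}[Second moments]\label{l:moments}
Let~$1\le a<b\le K+1$.
\begin{enumerate}
\item If~$T\ge C_PK^2$, then
\[
 \norm{g_b}_b\le C\norm{g_a}_a\prod_{k=a}^{b-1}\rho_k^2,
 \quad\text{where}\quad
 \rho_k=\max_j\frac{\pi_{k+1}(\Omega_j)}{\pi_k(\Omega_j)}\le1+\frac C{\sqrt K}.
\]
\item If a single partition~$\cP$ satisfies~$\norm{P_k-\Pi_k^\cP}_k\le1/K$ for all~$a<k\le b$, then~$\norm{g_b}_b\le C\norm{g_a}_a$.
\end{enumerate}
\end{lemma}

For a union of wells~$S$, define its escape rate and its truncated barrier height by
\begin{equation}\label{e:height}
\begin{gathered}
 \lambda_k(S)=\inf_{f\in H^1(\pi_k)}\bigl\{\cE_k(f)+\norm{f-\one_S}_k^2\bigr\},\\
 h_k(S)=\min\{3L,-\log\lambda_k(S)\}.
\end{gathered}
\end{equation}
The second lemma says that heights change slowly, and that they determine the pattern of connections.

\begin{lemma}[Barrier heights]\label{l:barriers}
There is a constant~$C_1\ge1$, depending only on~$M$, such that the following hold.
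\begin{enumerate}
\item If~$|k-l|\le2\sqrt K$, then~$|h_k(S)-h_l(S)|\le C_1\sqrt L$ for every~$S$.
\item Let~$\log T\in[L,2L]$, and suppose that~$|h_k(S)-\log T|\ge\sqrt L$ for every~$S$. Let~$\cP$ be the partition generated by the sets~$S$ with~$h_k(S)>\log T$. Then~$\norm{P_k-\Pi_k^\cP}_k\le1/K$.
\end{enumerate}
\end{lemma}

The third lemma is the source of both lower bounds. Although~$\E W=1$, it shows that~$W$ is almost always very small.

\begin{lemma}[Hysteresis]\label{l:hysteresis}
Let~$R=(d-1)^{1/3}$. The potential~$U$ in~\eqref{e:U} below satisfies Assumptions~\ref{a:reg}--\ref{a:local} with~$J=2$, $\ue=1/2$, and absolute constants~$M$ and~$C_P$. There is an absolute constant~$c_1>0$ such that every schedule with~$\sum_kT_k\le e^{R/2}$ satisfies
\[
 \E\sqrt W\le e^{-c_1R}.
\]
\end{lemma}

\section{Second moment bounds (Proof of Lemma~\ref{l:moments})}\label{s:moments}

We first compare Gibbs measures at nearby levels. We then follow the mass that~$g_k\pi_k$ gives to each cell of the partition.

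\begin{lemma}\label{l:ratio}
If~$q\ge1$ and~$q|k-l|\le\sqrt{dK}/4$, then
\begin{equation}\label{e:ratio}
 \int\Bigl(\frac{\pi_l}{\pi_k}\Bigr)^qd\pi_k\le\exp\Bigl(\frac{8Mq^2(k-l)^2}{K}\Bigr).
\end{equation}
Moreover
\begin{equation}\label{e:r}
 r_k\le C\qquad\text{and}\qquad\norm{r_k-1}_k^2\le C/K .
\end{equation}
\end{lemma}

\begin{proof}
Let~$\beta=1/\epsilon_k$ and~$s=1/\epsilon_l-\beta$. Consecutive values of~$\log\epsilon_k$ differ by at most~$(dK)^{-1/2}$. Hence~$|s|\le2\beta|k-l|(dK)^{-1/2}$ and~$q|s|\le\beta/2$. The function~$\varphi(t)=\log Z_{1/t}$ is convex, and~$\varphi''(t)=\Var_{\pi_{1/t}}(U)\le4Md/\beta^2$ on~$[\beta/2,3\beta/2]$. The logarithm of the integral in~\eqref{e:ratio} equals
\[
 \varphi(\beta+qs)-\varphi(\beta)-q\bigl(\varphi(\beta+s)-\varphi(\beta)\bigr).
\]
By convexity this is at most~$\varphi(\beta+qs)-\varphi(\beta)-qs\varphi'(\beta)\le2Mdq^2s^2/\beta^2$, which proves~\eqref{e:ratio}.

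Now take~$l=k+1$. The case~$q=2$ gives the second bound in~\eqref{e:r}. Since~$U\ge0$, Jensen's inequality gives
\[
 r_k\le Z_{\epsilon_k}/Z_{\epsilon_{k+1}}\le e^{s\ip{U,\pi_k}}\le e^{2M\sqrt{d/K}}\le C. \qedhere
\]
\end{proof}

By the spectral theorem and Assumption~\ref{a:local},
\begin{equation}\label{e:smoothing}
 \cE_k(P_kf)\le\frac{\norm f_k^2}{T}
 \qquad\text{and hence}\qquad
 \norm{(I-\Pi_k)P_k}_k^2\le\frac{C_P}T .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:moments}]
In part~(1), let~$\cP$ be the partition into wells. In both parts we then have~$\norm{(I-\Pi_k^\cP)P_k}_k\le1/K$ for~$a<k\le b$. For~$A\in\cP$ put
\[
 G_k(A)=\int_Ag_k\,d\pi_k,\qquad
 e_k=\norm{g_k-\Pi_k^\cP g_k}_k,\qquad
 \rho_k(A)=\frac{\pi_{k+1}(A)}{\pi_k(A)} .
\]
Since~$g_k\ge0$ and every cell has mass at least~$1/M$,
\begin{equation}\label{e:equiv}
 c\norm{g_k}_k\le\sum_AG_k(A)+e_k\le2\norm{g_k}_k .
\end{equation}
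Let~$a\le k<b$ and~$v=r_kg_k$. By~\eqref{e:r} we have~$\norm v_{k+1}\le C\norm{g_k}_k$, and therefore
\begin{equation}\label{e:fluct}
 e_{k+1}\le\frac CK\norm{g_k}_k .
\end{equation}
Under~$\pi_k(\,\cdot\mid A)$ the function~$r_k$ has mean~$\rho_k(A)$, and the mean of~$(r_k-1)^2$ is at most~$C/K$. Thus~$|\rho_k(A)-1|\le C/\sqrt K$, and the mean of~$r_k^2$ is at most~$(1+C/K)\rho_k(A)^2$. Splitting~$g_k$ into~$\Pi_k^\cP g_k$ and the remainder, we get
\begin{equation}\label{e:cell}
 \int_Av\,d\pi_{k+1}=\int_Ar_k^2g_k\,d\pi_k\le\Bigl(1+\frac CK\Bigr)\rho_k(A)^2G_k(A)+C_0e_k ,
\end{equation}
where~$C_0\ge1$ is a constant that bounds all the~$r_k^2$.

For part~(1), set~$N_k=\sum_AG_k(A)+MC_0e_k$. Since~$P_{k+1}$ preserves integrals, $\sum_AG_{k+1}(A)=\int v\,d\pi_{k+1}$. As~$\rho_k\ge1$, the bounds~\eqref{e:equiv}--\eqref{e:cell} give
\[
 N_{k+1}\le(1+C/K)\rho_k^2N_k .
\]

For part~(2), set instead
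\[
 N_k=\sum_A\frac{G_k(A)}{\pi_k(A)^2}+M^3C_0e_k .
\]
The hypothesis gives~$G_{k+1}(A)\le\int_Av\,d\pi_{k+1}+\norm v_{k+1}/K$. When~\eqref{e:cell} is divided by~$\pi_{k+1}(A)^2$, the factor~$\rho_k(A)^2$ becomes~$\pi_k(A)^{-2}$. Hence~$N_{k+1}\le(1+C/K)N_k$.

In both cases~$N_k$ is comparable to~$\norm{g_k}_k$ by~\eqref{e:equiv}. Iterating at most~$K$ times completes the proof.
\end{proof}

\begin{remark}[Comparison with resampling]
The same estimates show that Theorem~\ref{t:lower}(1) reflects the absence of resampling. Let~$T\ge C_PK^2$, $u_{K+1}=1$ and~$u_k=r_kP_{k+1}u_{k+1}$. By the central limit theorem for SMC with multinomial resampling~\cite{Chopin}, its asymptotic variance for a test function~$f$ is at most~$4\norm f_\infty^2\sum_k\norm{u_k}_k^2$. Each~$u_k$ is nonnegative with~$\pi_k$-mean one, so~\eqref{e:r} and~\eqref{e:smoothing} give~$\norm{u_k}_k\le C(1+\norm{u_{k+1}}_{k+1}/K)$. The asymptotic variance is therefore~$O(K)$. On the double well of Theorem~\ref{t:lower} this is~$O(d)$, against~$\exp(cd^{1/3})$ for AIS.
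\end{remark}

\section{Barrier heights (Proof of Lemma~\ref{l:barriers})}\label{s:barriers}

For the first part we write the escape rate as the integral of a bounded function, and transfer it to a nearby temperature by H\"older's inequality with a large exponent. For the second part we show that high barriers are almost never crossed, and that the remaining ones do not obstruct mixing.

By the spectral theorem, the infimum in~\eqref{e:height} is attained at
\[
 f_S=(I-\cL_{\epsilon_k})^{-1}\one_S=\int_0^\infty e^{-t}P_{\epsilon_k,t}\one_S\,dt ,
\]
and
\begin{equation}\label{e:resolvent}
 \lambda_k(S)=\ip{\one_S,-\cL_{\epsilon_k}(I-\cL_{\epsilon_k})^{-1}\one_S}_{L^2(\pi_k)} .
\end{equation}
In particular~$\lambda_k(S)=\lambda_k(S^c)\le1$.

\begin{proof}[Proof of Lemma~\ref{l:barriers}(1)]
Let~$\Lambda=d^M$. The bound~$D^2U\ge-\Lambda I$ implies the reverse local Poincar\'e inequality~\cite[Theorem~4.7.2]{BGL}. It gives, for bounded~$f$,
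\[
 \epsilon|\nabla P_{\epsilon,t}f|^2\le\frac{\Lambda}{1-e^{-2\Lambda t}}\norm f_\infty^2\le\Bigl(\Lambda+\frac1{2t}\Bigr)\norm f_\infty^2 .
\]
Integrating the square root against~$e^{-t}\,dt$ shows that~$\epsilon_k|\nabla f_S|^2\le9\Lambda$. Therefore the function
\[
 F=\epsilon_k|\nabla f_S|^2+(f_S-\one_S)^2
\]
satisfies~$0\le F\le10\Lambda$ and~$\int F\,d\pi_k=\lambda_k(S)$.

Take~$q=\sqrt L=K^{1/6}$. For large~$d$ we have~$q\le\sqrt d/8$, so Lemma~\ref{l:ratio} gives~$\norm{\pi_l/\pi_k}_{L^q(\pi_k)}\le e^{32Mq}$. We also have~$\epsilon_l\le2\epsilon_k$ and~$(10\Lambda)^{1/q}\le2$. Using~$f_S$ as a test function at level~$l$, we obtain
\[
 \lambda_l(S)\le2\int F\,d\pi_l
 \le2e^{32Mq}\norm F_\infty^{1/q}\Bigl(\int F\,d\pi_k\Bigr)^{1-1/q}
 \le e^{Cq}e^{-(1-1/q)h_k(S)} .
\]
Since~$h_k(S)\le3L$, it follows that
\[
 h_l(S)\ge h_k(S)-3L/q-Cq=h_k(S)-(3+C)\sqrt L .
\]
Exchanging~$k$ and~$l$ finishes the proof.
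\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:barriers}(2)]
Put~$\eta=e^{-\sqrt L}$. Call~$S$ \emph{closed} if~$h_k(S)>\log T$, and \emph{open} otherwise. A closed set has~$T\lambda_k(S)\le\eta$. An open set has~$h_k(S)<3L$, and so~$T\lambda_k(S)\ge1/\eta$.

For~$T\ge1$ and~$x\ge0$ we have~$1-e^{-Tx}\le2Tx/(1+x)$. Thus~\eqref{e:resolvent} gives~$\ip{\one_S,(I-P_k)\one_S}_{L^2(\pi_k)}\le2\eta$ for closed~$S$. This inner product is the probability that the stationary diffusion lies in~$S$ at time~$0$ and outside~$S$ at time~$T$. A path whose endpoints lie in different cells of~$\cP$ does this for some closed~$S$. Hence, for~$A\in\cP$,
\[
 \norm{(I-P_k)\one_A}_k^2\le\ip{\one_A,(I-P_k)\one_A}_{L^2(\pi_k)}\le2^{J+1}\eta ,
\]
and therefore
\begin{equation}\label{e:closed}
 \norm{(P_k-I)\Pi_k^\cP}_k^2\le C\eta .
\end{equation}

Next let~$f\in H^1(\pi_k)$ have averages~$a_1,\dots,a_J$ over the wells. Suppose that~$\Omega_i$ and~$\Omega_j$ lie in the same cell of~$\cP$, and that~$a_i<a_j$. The interval~$(a_i,a_j)$ contains an open interval of length~$s=(a_j-a_i)/J$ that contains none of the averages. Let~$\phi$ rise linearly from~$0$ to~$1$ across this interval and be constant on either side. Then~$\phi(\Pi_kf)=\one_S$ for a union of wells~$S$ that separates~$\Omega_i$ from~$\Omega_j$, and so~$S$ is open. Testing~\eqref{e:height} with~$\phi(f)$ gives
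\[
 \frac1{\eta T}\le\lambda_k(S)\le\frac{\cE_k(f)+\norm{f-\Pi_kf}_k^2}{s^2}\le\frac{2C_P\cE_k(f)}{s^2}.
\]
Thus~$(a_i-a_j)^2\le CC_P\eta T\cE_k(f)$ within each cell. Since~$\eta T\ge1$, Assumption~\ref{a:local} now yields~$\norm{f-\Pi_k^\cP f}_k^2\le CC_P\eta T\cE_k(f)$. By~\eqref{e:smoothing} and self-adjointness,
\begin{equation}\label{e:open}
 \norm{P_k(I-\Pi_k^\cP)}_k^2=\norm{(I-\Pi_k^\cP)P_k}_k^2\le CC_P\eta .
\end{equation}
Together, \eqref{e:closed} and~\eqref{e:open} give~$\norm{P_k-\Pi_k^\cP}_k\le C\sqrt{C_P\eta}$. This is at most~$1/K$ for large~$d$, because~$\eta\le\exp(-cd^{1/6})$ while~$K$ and~$C_P$ are polynomial in~$d$.
\end{proof}

\section{A double well with hysteresis (Proof of Lemma~\ref{l:hysteresis})}\label{s:hysteresis}

We construct the potential in Section~\ref{ss:construction}. Section~\ref{ss:fast} treats schedules that cool too quickly somewhere, and Section~\ref{ss:slow} treats all the others. Constants in this section are absolute.

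\subsection{The potential}\label{ss:construction}
Write~$x=(y,z)\in\R\times\R^{d-1}$, recall that~$d-1=R^3$, and define
\[
 \xi(z)=\frac{R^3-|z|^2}{2R^2},\qquad \xi_\epsilon=\frac{R(1-\epsilon)}2 .
\]
The function~$\xi$ serves as a thermometer. It will be concentrated near~$\xi_\epsilon$, which increases from~$0$ to~$R/4$ as the temperature falls from~$1$ to~$1/2$. We let it control a barrier and a tilt in the variable~$y$. Fix the following smooth functions, independent of~$d$.
\begin{itemize}
\item An even function~$V\ge0$ with~$V(y)=y^2/2$ for~$|y|\ge1$. It has exactly three critical points, all nondegenerate.
\item An even function~$b$, nonincreasing in~$|y|$, with~$b=1$ for~$|y|\le1/2$ and~$b=0$ for~$|y|\ge1$.
\item A function~$\chi\colon\R\to[0,1]$ with~$\chi=0$ for~$y\le-2$ and~$\chi=1$ for~$y\ge-1$.
\item Functions~$B,\alpha\colon\R\to[0,1]$ of period~$100$, with~$|B'|\le1/2$ and
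\begin{align*}
 B&=0\text{ on }[0,25]\cup[60,100], & B&=1\text{ on }[30,55],\\
 \alpha&=0\text{ on }[0,40]\cup[95,100], & \alpha&=1\text{ on }[45,85].
\end{align*}
\end{itemize}
Redefine~$B$ and~$\alpha$ to be zero outside~$[0,100\lfloor R/400\rfloor]$, and set
\begin{equation}\label{e:U}
 U(y,z)=\frac{|z|^2}2+V(y)+R\,B(\xi)\,b(y)+\gamma\,\alpha(\xi)\,\chi(y).
\end{equation}

The last two terms are nonnegative and vanish for~$y\le-2$. So, for~$\epsilon\in[1/4,2]$, the integral of~$e^{-(U-|z|^2/2)/\epsilon}$ over~$y$ lies between two constants that do not depend on~$z$ or~$\gamma$. We may therefore fix the constant~$\gamma$ so large that
\begin{equation}\label{e:tilt}
 \pi_\epsilon(y\ge-1\mid z)\le1/20\qquad\text{if }\alpha(\xi(z))=1\text{ and }\epsilon\in[1/2,1].
\end{equation}
With~$\asymp$ denoting equality up to constant factors, we have for~$\epsilon\in[1/4,2]$
\begin{equation}\label{e:density}
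 Z_\epsilon\asymp(2\pi\epsilon)^{d/2},\qquad
 \pi_\epsilon(x)\asymp\omega(x)\frac{e^{-|x|^2/2\epsilon}}{(2\pi\epsilon)^{d/2}},\qquad
 \omega=e^{-RB(\xi)b(y)/\epsilon}.
\end{equation}
The factor~$\omega$ is nondecreasing in~$|y|$ and equals~$1$ for~$|y|\ge1$.

We now check the assumptions, with wells~$\{y>0\}$ and~$\{y<0\}$. On the supports of~$B$ and~$\alpha$ we have~$|\nabla\xi|^2\le1/R$. Hence~$|D^2U|\le CR$, and Assumption~\ref{a:reg} holds. Since~$|U-|x|^2/2|\le CR$, the estimate~\eqref{e:density} gives~$\int(U-\epsilon d/2)^2\,d\pi_\epsilon\le Cd$, which implies Assumption~\ref{a:energy}. Assumption~\ref{a:mass} also follows from~\eqref{e:density}.

A Gaussian restricted to a convex set satisfies the Poincar\'e inequality with the same constant, and a bounded change of density changes this constant by a bounded factor. Thus for each~$f$ there is a number~$a$ with~$\int_{\{y\ge1\}}(f-a)^2\,d\pi_\epsilon\le C\cE_\epsilon(f)$. For~$0<y<1<y'<2$, the monotonicity of~$\omega$ gives
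\[
 (f(y,z)-a)^2\omega(y,z)\le2(f(y',z)-a)^2+4\int_0^2|\partial_yf(t,z)|^2\omega(t,z)\,dt .
\]
Integrating in~$y$, $y'$ and~$z$ extends the Poincar\'e inequality to~$\{y>0\}$. The other well is treated in the same way. Hence Assumption~\ref{a:local} holds with~$C_P\le C$.

Finally,
\begin{equation}\label{e:gradz}
 \nabla_zU=\Bigl(1-\frac F{R^2}\Bigr)z,\qquad F=RB'(\xi)b(y)+\gamma\alpha'(\xi)\chi(y),\qquad|F|\le R .
\end{equation}
All critical points therefore lie on~$\{z=0\}$, near which~$U=|z|^2/2+V(y)$. The hyperplane~$\{y=0\}$ is invariant under the gradient flow and is the stable manifold of the saddle. This proves the description of~$U$ given after Theorem~\ref{t:lower}.

\subsection{Schedules that cool too quickly}\label{ss:fast}
From now on~$\epsilon\in[1/2,1]$. We begin with a drift estimate for the thermometer.

\begin{lemma}\label{l:drift}
Let~$r,\kappa\ge0$, fix a sign, and put~$\zeta=\pm(\xi-r)$ and~$\Phi=e^{R\zeta}$. If~$\pm(\xi_\epsilon-r)\le\kappa$, then
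\[
 \cL_\epsilon\Phi\le(2\kappa R-1)\Phi+e^{4R}.
\]
\end{lemma}

\begin{proof}
We have~$\nabla\xi=-z/R^2$, $\Delta\xi=-R$ and~$|z|^2/R^2=R-2\xi$. By~\eqref{e:gradz},
\[
 \cL_\epsilon\xi=-2(\xi-\xi_\epsilon)-(R-2\xi)F/R^2 .
\]
The last term is at most~$1$ in absolute value, because~$F=0$ for~$\xi<0$. Also~$R^2\epsilon|\nabla\xi|^2\le R-2\xi\le R+R|\zeta|$. Therefore
\[
 \cL_\epsilon\Phi\le R\bigl(2\kappa+2-2\zeta+|\zeta|\bigr)\Phi .
\]
For~$\zeta\ge3$ the right side is at most~$(2\kappa R-1)\Phi$. For~$\zeta\le3$ and large~$R$ we have~$\bigl(1+R(2-2\zeta+|\zeta|)\bigr)e^{R\zeta}\le e^{4R}$.
\end{proof}

We use two consequences. First, if~$\kappa=0$, then integration against~$\pi_\epsilon$ gives~$\ip{\Phi,\pi_\epsilon}\le e^{4R}$. Taking~$r=\xi_\epsilon$, we get
\begin{equation}\label{e:conc}
 \pi_\epsilon(|\xi-\xi_\epsilon|\ge5)\le2e^{-R}.
\end{equation}
Second, by It\^o's formula, if the mean of~$\Phi$ is at most some number~$A\ge e^{4R}$, then after running~\eqref{e:langevin} for time~$t$ it is at most~$Ae^{2\kappa Rt}$.

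\begin{lemma}\label{l:fast}
Suppose that for some interval~$[r,r+11]\subset[0,R/4]$, the total time spent at levels with~$\xi_{\epsilon_k}\in[r,r+11]$ is at most~$1/22$. Then~$\E\sqrt W\le2e^{-R/2}$.
\end{lemma}

\begin{proof}
Let~$k\le K$ be the last level with~$\xi_{\epsilon_k}\le r+11$, and let~$E$ be the event~$\{\xi(X_k)\ge r+6\}$. Apply Lemma~\ref{l:drift} to~$\Phi=e^{R(\xi-r)}$. We may take~$\kappa=0$ for the initial law and for the levels with~$\xi_\epsilon<r$, and~$\kappa=11$ for the remaining levels up to~$k$. Thus~$\E\Phi(X_k)\le e^{5R}$ and~$\Prob(E)\le e^{-R}$.

Define~$\Q$ by~$d\Q=W\,d\Prob$. By reversibility, the law of~$(X_0,\dots,X_K)$ under~$\Q$ is
\[
 \pi_{K+1}(dx_K)\prod_{l=1}^KP_l(x_l,dx_{l-1}).
\]
So under~$\Q$ the point~$X_k$ is obtained from~$\pi_{K+1}$ by running the levels~$K,\dots,k+1$. All the temperatures involved have~$\xi_\epsilon\ge r+11$. Lemma~\ref{l:drift} with~$\Phi=e^{-R(\xi-r-11)}$ and~$\kappa=0$ gives~$\Q(E^c)\le e^{-R}$. By the Cauchy--Schwarz inequality, $\E\sqrt W\le\Prob(E)^{1/2}+\Q(E^c)^{1/2}$.
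\end{proof}

\subsection{The remaining schedules}\label{ss:slow}
Fix a smooth function~$\theta(y)\in[0,1]$ with~$\theta=0$ for~$y\le-1/2$ and~$\theta(y)+\theta(-y)=1$. Let
\[
 \Sigma=\{|y|\le1/2\},\qquad p_\epsilon=\pi_\epsilon(\Sigma),\qquad m_\epsilon=\ip{\theta,\pi_\epsilon}.
\]
Thus~$p_\epsilon$ is the mass on top of the barrier, and~$m_\epsilon$ is a smoothed mass of the right well. We condition on~$z$ and use~\eqref{e:conc}, together with~\eqref{e:tilt} where~$\alpha=1$ and the symmetry in~$y$ where~$\alpha=0$. This shows that within each period, with~$\xi_\epsilon$ read modulo~$100$,
\begin{equation}\label{e:table}
\begin{aligned}
 m_\epsilon&\ge0.45 &&\text{for }\xi_\epsilon\in[7,35],\\
 p_\epsilon&\le Ce^{-R} &&\text{for }\xi_\epsilon\in[35,50],\\
 m_\epsilon&\le0.1 &&\text{for }\xi_\epsilon\in[50,78],\\
 p_\epsilon&\ge c &&\text{for }\xi_\epsilon\in[0,18]\cup[67,78].
\end{aligned}
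\end{equation}

\begin{lemma}\label{l:two}
If~$f\in H^1(\pi_\epsilon)$ and~$\norm f_{L^2(\pi_\epsilon)}=1$, then
\begin{equation}\label{e:two}
 \int_\Sigma f^2\,d\pi_\epsilon\le C\bigl(\cE_\epsilon(f)+p_\epsilon\bigr),
 \qquad
 p_\epsilon\Bigl(\int\theta f^2\,d\pi_\epsilon-m_\epsilon\Bigr)^2\le C\cE_\epsilon(f).
\end{equation}
\end{lemma}

\begin{proof}
The averages~$a_\pm$ of~$f$ over the two wells are bounded by~$C$. Writing~$f=(f-\Pi_\epsilon f)+\Pi_\epsilon f$ gives the first inequality.

On~$\Sigma$ we have~$b=\chi=1$. So on~$\Sigma$ the density~$\pi_\epsilon$ is even in~$y$, and for fixed~$z$ it varies only by a bounded factor. For~$0<y<1/2$,
\[
 (a_+-a_-)^2\le3(f(y,z)-a_+)^2+3(f(-y,z)-a_-)^2+3\int_{-1/2}^{1/2}|\partial_yf(t,z)|^2\,dt .
\]
Integrating over~$\Sigma\cap\{y>0\}$ gives~$p_\epsilon(a_+-a_-)^2\le C\cE_\epsilon(f)$. With Assumption~\ref{a:local} this yields
\begin{equation}\label{e:gap}
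 p_\epsilon\Var_{\pi_\epsilon}(f)\le C\cE_\epsilon(f).
\end{equation}
Finally, let~$\bar f=\ip{f,\pi_\epsilon}$. Then
\[
 \Bigl|\int\theta f^2\,d\pi_\epsilon-m_\epsilon\Bigr|
 =\Bigl|\int(\theta-m_\epsilon)(f-\bar f)(f+\bar f)\,d\pi_\epsilon\Bigr|
 \le2\Var_{\pi_\epsilon}(f)^{1/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hysteresis}]
The assumptions were checked in Section~\ref{ss:construction}. By Lemma~\ref{l:fast}, we may suppose that the schedule spends time more than~$1/22$ with~$\xi_\epsilon$ in any given subinterval of~$[0,R/4]$ of length~$11$.

Concatenate the levels into one process, and let~$\epsilon(t)$ be its temperature at time~$t$. Weight each path by the square root of the product of the factors~$r_k(X_k)$ collected before time~$t$, and write the weighted law of the position as~$u_t\pi_{\epsilon(t)}$. Initially~$u=1$. During level~$k$, reversibility gives~$\partial_tu=\cL_{\epsilon_k}u$. At the end of level~$k$ the function~$u$ is multiplied by~$r_k^{-1/2}$, and this leaves the measure~$u^2\pi$ unchanged. Put
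\[
 f_t=\frac{u_t}{\norm{u_t}_{L^2(\pi_{\epsilon(t)})}},\qquad
 D(t)=\cE_{\epsilon(t)}(f_t),\qquad
 m(t)=\int\theta f_t^2\,d\pi_{\epsilon(t)} .
\]
The norm of~$u_t$ and the function~$m$ are continuous in~$t$, and the logarithmic derivative of the norm is~$-D$. The total mass of the final weighted law is~$\E\sqrt W$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:dissipation}
 \E\sqrt W\le\exp\Bigl(-\int D(t)\,dt\Bigr).
\end{equation}
Within a level, integration by parts gives
\[
 m'=2mD-2\epsilon\int\theta|\nabla f_t|^2\,d\pi_\epsilon-2\epsilon\int\theta'f_t\,\partial_yf_t\,d\pi_\epsilon .
\]
Since~$\theta'$ is supported in~$\Sigma$, Lemma~\ref{l:two} shows that
\begin{equation}\label{e:ode}
 |m'|\le C(D+p_\epsilon),\qquad p_\epsilon(m-m_\epsilon)^2\le CD .
\end{equation}

Fix one of the~$\lfloor R/400\rfloor$ periods, and let~$\eta$ be the integral of~$D$ over the times at which~$\xi_\epsilon$ lies in the part~$[7,78]$ of this period. We claim that~$\eta\ge c$.

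Suppose that~$\eta$ is a sufficiently small constant, or smaller. There is a time~$t_1$ with~$\xi_\epsilon\in[7,18]$ and~$D(t_1)\le22\eta$. By~\eqref{e:table} and~\eqref{e:ode}, $m(t_1)>0.4$. In the same way there is a later time~$t_2$ with~$\xi_\epsilon\in[67,78]$ and~$m(t_2)<0.2$. Hence~$[t_1,t_2]$ contains an interval on which~$m$ passes from~$0.4$ to~$0.2$ without leaving~$[0.2,0.4]$.

At each time in this interval, \eqref{e:table} shows that either~$p_\epsilon\le Ce^{-R}$ or~$|m-m_\epsilon|\ge0.05$. In the second case~$p_\epsilon\le CD$ by~\eqref{e:ode}. In both cases~$|m'|\le C(D+e^{-R})$. Therefore
\[
 0.2\le C\eta+Ce^{-R}\sum_kT_k\le C\eta+Ce^{-R/2},
\]
which is false for small~$\eta$ and large~$R$. This proves the claim. Summing over the periods and using~\eqref{e:dissipation} gives~$\E\sqrt W\le e^{-c\lfloor R/400\rfloor}$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper} and Theorem~\ref{t:lower}(1)}\label{s:proof}

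We now assemble the key lemmas. The main step is to count the levels at which some barrier height is close to~$\log T$.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Part~(1) follows from~\eqref{e:second} and Lemma~\ref{l:moments}(1), because~$\sum_k\log\rho_k\le\cV$.

For part~(2), cover~$\{1,\dots,K+1\}$ by at most~$\lceil\sqrt K\rceil$ consecutive blocks. Each block has at most~$\lceil\sqrt K\rceil$ steps, and neighboring blocks share an endpoint. Given~$\tau=\log T\in[L,2L]$, call a block \emph{resonant} if
\[
 |h_k(S)-\tau|\le C_1\sqrt L
\]
for some level~$k$ in the block and some union of wells~$S$. By Lemma~\ref{l:barriers}(1), the set of~$\tau$ for which a given block is resonant has measure at most~$3\cdot2^JC_1\sqrt L$. Let~$n(\tau)$ be the number of resonant blocks. Its average over~$[L,2L]$ is at most~$C\sqrt K/\sqrt L=CL$. By Markov's inequality, $n(\tau)\le100CL$ on a set~$\mathcal T$ of measure at least~$0.99L$.

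Fix~$\tau\in\mathcal T$, and note that~$T\ge e^L\ge C_PK^2$ for large~$d$. By Lemma~\ref{l:moments}(1), the norm of~$g_k$ grows by at most a factor~$C$ across each resonant block.

The other blocks form at most~$n(\tau)+1$ maximal runs. By Lemma~\ref{l:barriers}(1), the sign of~$h_k(S)-\tau$ is constant in each nonresonant block, and hence along each run. So Lemma~\ref{l:barriers}(2) applies with the same partition at every level of a run. By Lemma~\ref{l:moments}(2), the norm of~$g_k$ grows by at most a factor~$C$ across the entire run. Thus~\eqref{e:second} gives~$\E W^2\le C^{2n(\tau)+1}\le e^{CL}$.

It remains to bound the error. Let~$\norm f_\infty\le1$ and~$f_0=f-\ip{f,\pi_\ue}$. Then
\[
 \ip{f_0,\mu_N}=\frac1N\sum_iW^if_0(X_K^i)+\Bigl(1-\frac1N\sum_iW^i\Bigr)\ip{f_0,\mu_N}.
\]
The variables~$Wf_0(X_K)$ and~$1-W$ are centered, and~$|f_0|\le2$. Hence each term on the right has~$L^2(\Prob)$ norm at most~$2(\E W^2/N)^{1/2}$.
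\end{proof}

For the lower bounds we use the inequality
\begin{equation}\label{e:ess}
 \err_N^2\ge\E\sum_i(w^i)^2 ,
\end{equation}
which holds for every potential. To prove it, partition~$\R^d$ into finitely many sets~$A$ of~$\pi_\ue$-mass at most~$\eta$, and let~$f$ take independent random signs on them. The average of~$\ip{f,\mu_N-\pi_\ue}^2$ over the signs is
\[
 \sum_A(\mu_N(A)-\pi_\ue(A))^2\ge\sum_i(w^i)^2-2\eta .
\]
Now take expectations and let~$\eta\to0$.

\begin{proof}[Proof of Theorem~\ref{t:lower}(1)]
H\"older's inequality gives~$1=\E W\le(\E\sqrt W)^{2/3}(\E W^2)^{1/3}$. So~$\E W^2\ge e^{2c_1R}$ by Lemma~\ref{l:hysteresis}. By the law of large numbers, $N\sum_i(w^i)^2\to\E W^2$ almost surely. The first assertion now follows from~\eqref{e:ess} and Fatou's lemma.

Since~$(\sum_iW^i)^{1/2}\le\sum_i\sqrt{W^i}$, Markov's inequality gives
\begin{equation}\label{e:small}
 \Prob\Bigl(\sum_{i=1}^NW^i>e^{-c_1R}\Bigr)\le Ne^{-c_1R/2}.
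\end{equation}
This proves the second assertion.
\end{proof}

\section{The triple-well case}\label{s:triple}

This section proves Theorem~\ref{t:lower}(2). We add a distant Gaussian well to the potential~\eqref{e:U}. If the schedule is too fast for the Gaussian well, the weights degenerate. Otherwise that well receives almost all the weight, because the weights in the other two are too small.

Let~$\psi$ be smooth, with~$\psi(s)=|s|$ for~$|s|\ge1$ and~$0\le\psi\le1$ on~$[-1,1]$. Define
\[
 \hat U=U+s-\psi(s),\qquad s=2R(y+2R),\qquad U_0=\frac{(y+4R)^2+|z|^2}2 .
\]
Then~$\hat U=U$ for~$s\ge1$ and~$\hat U=U_0$ for~$s\le-1$. Also~$|\hat U-U|\le1$ for~$s\ge0$, $|\hat U-U_0|\le1$ for~$s\le0$, and~$|D^2\hat U|\le CR^2$. The arguments of Section~\ref{ss:construction} therefore verify Assumptions~\ref{a:reg}--\ref{a:local} for the wells
\[
 \Omega_1=\{y>0\},\qquad\Omega_2=\{-2R<y<0\},\qquad\Omega_3=\{y<-2R\},
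\]
with an absolute constant~$M$ and with~$C_P\le M$. We fix~$M$ large enough for both~$U$ and~$\hat U$.

\begin{proof}[Proof of Theorem~\ref{t:lower}(2)]
Let~$\sum_kT_k\le e^{R/2}$ and~$N\le e^{c_2R}$, where~$c_2>0$ is a small constant chosen below. Suppose for contradiction that~$\err_N<1/(4M)$. Terms~$o(1)$ tend to zero as~$d\to\infty$, uniformly in the schedule and in~$N$.

\smallskip\noindent\textbf{Step 1: decoupling.}
Up to an error~$Ce^{-cR^2}$ in total variation, the initial law for~$\hat U$ is a mixture of the initial laws for~$U$ and~$U_0$.

For~$y\le-2$, the coordinate~$y$ in a run for~$U$ is an Ornstein--Uhlenbeck process. A direct computation shows that~$\Phi=\exp((y+2)_-^2/4)$ satisfies~$\cL_\epsilon\Phi\le C$, and its initial mean is at most~$C$. By the maximal inequality for nonnegative supermartingales, a run for~$U$ leaves~$\{y>-R\}$ with probability at most~$Ce^{R/2}e^{-cR^2}$. In the same way, a run for~$U_0$ leaves~$\{y<-3R\}$ with at most this probability.

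Consequently, outside an event of probability~$o(1)$, the~$N$ runs for~$\hat U$ coincide with~$N$ independent runs, each of which tosses a coin and then uses~$U$ or~$U_0$ throughout. We work in this model. Let~$I$ be the random set of runs that use~$U_0$, so that~$\mu_N(\Omega_3)=\sum_{i\in I}w^i$ with probability~$1-o(1)$. By our supposition and~\eqref{e:ess},
\begin{equation}\label{e:accurate}
 \E\sum_{i\in I}w^i(1-w^i)\ge\frac1M-\frac1{4M}-\frac1{16M^2}-o(1)\ge\frac{2}{3M}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the Gaussian weights fluctuate little.}
In a run for~$U_0$, the coordinates of~$x+4Re_1$ are independent, identically distributed, centered Gaussian processes. Hence~$\tilde w=e^{-G\cdot HG}$, where~$G$ is a standard Gaussian vector and~$H\ne0$ is a positive semidefinite matrix whose eigenvalues all have multiplicity at least~$d$. Put
\[
 \sigma^2=\Tr H^2,\qquad Y=G\cdot HG-\Tr H .
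\]
The inequality~$\frac12\log(1+2x)\ge x-x^2$ for~$x\ge0$ gives~$\E e^{-tY}\le e^{t^2\sigma^2}$ for~$t\ge0$. It follows that
\begin{equation}\label{e:max}
 \E\max_{i\in I}(-Y^i)_+\le2\sigma\sqrt{\log(N+1)} .
\end{equation}
Apply the same exponential bound to~$H^2$ in place of~$H$. Since~$\Tr H^4\le\sigma^4/d$, we get
\[
 \Prob(|HG|^2\le\sigma^2/2)\le e^{-d/16}.
\]

For~$i\in I$, the gradient of~$w^i$ with respect to~$G^i$ is~$-2w^i(1-w^i)HG^i$. Gaussian integration by parts, conditionally on~$I$ and on the other runs, therefore gives
\[
 \E\sum_{i\in I}(-Y^i)w^i
 =2\,\E\sum_{i\in I}|HG^i|^2w^i(1-w^i)
 \ge\sigma^2\Bigl(\frac2{3M}-Ne^{-d/16}\Bigr)\ge\frac{\sigma^2}{2M},
\]
where we used~\eqref{e:accurate}. The left side is bounded by the expectation in~\eqref{e:max}. Hence
\begin{equation}\label{e:sigma}
 \sigma^2\le16M^2\log(N+1)\le32M^2c_2R .
\end{equation}

\smallskip\noindent\textbf{Step 3: the Gaussian well takes all the weight.}
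A run for~$U_0$ has~$\E\tilde w=2^{-d/2}=\det(I+2H)^{-1/2}$. Thus
\[
 \log(2^{d/2}\tilde w)=-Y-\Tr H+\tfrac12\log\det(I+2H)\ge-Y-\sigma^2 .
\]
Since~$\Var Y=2\sigma^2$, Chebyshev's inequality shows that with probability at least~$7/8$,
\[
 2^{d/2}\tilde w\ge e^{-4\sigma-\sigma^2}\ge e^{-2\sigma^2-4}.
\]
On the other hand, \eqref{e:density} and~\eqref{e:small} show that
\[
 2^{d/2}\sum_{i\notin I}\tilde w^i\le Ce^{-c_1R}
\]
with probability at least~$1-Ne^{-c_1R/2}$.

Choose~$c_2=c_1/(128M^2)$. Then~$2\sigma^2\le c_1R/2$ by~\eqref{e:sigma}. Apply the lower bound on~$\tilde w$ to the first run in~$I$, if there is one. With probability at least~$7/8-o(1)$, either~$I$ is empty and~$\mu_N(\Omega_3)=0$, or~$\mu_N(\Omega_3)=1-o(1)$. The target mass of~$\Omega_3$ lies in~$[1/M,1-1/M]$. Therefore~$\err_N\ge\sqrt{7/8}/M-o(1)$, which contradicts our supposition.
\end{proof}

\end{document}
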